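\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dir}{\mathfrak{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vfi}{\varphi}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Eta Invariants of Dirac Operators on Circle Bundles\\ via Riemann--Roch and Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

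\addcontentsline{toc}{section}{Introduction}
\begin{center}
{\bf Introduction}
\end{center}

The eta invariant of Atiyah, Patodi and Singer [APS] is a regularized difference between the numbers of positive and negative eigenvalues of an elliptic operator. No local formula gives it, and the early computations for Dirac operators on circle bundles, by Hitchin [H] for Berger spheres and by Seade and Steer [SS] for quotients of $PSL_2(\bR)$, depend on representation theory.

In [N1], Nicolaescu treated a circle bundle $N$ of any degree $\ell\neq0$ over a Riemann surface $\Sigma$ of area $\pi$, with the spin structure pulled back from $\Sigma$. He proved that when the fibers have sufficiently small radius $r$, the spin Dirac operator $\dir_r$ satisfies
\[
\frac12\eta(\dir_r)=\frac{\ell}{12}-\sign(\ell)\,h_{1/2}+\frac{\ell}{12}\left(\ell^2r^4-\chi r^2\right).
\tag{$*$}
\]
Here $\chi$ is the Euler characteristic of $\Sigma$ and $h_{1/2}$ is the dimension of the space of holomorphic sections of $K^{1/2}$. His proof starts from the adiabatic limit theorem of Bismut--Cheeger [BC] and Dai [D], as evaluated by Zhang [Z]. It returns from the limit to a positive radius by means of the Atiyah--Patodi--Singer theorem and an explicit Chern--Simons transgression. Savale [S1], [S2] follows the same route in higher dimensions.

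A shorter proof can be read off from [N1]. Appendix C of that paper finds directly the eta function of the \emph{adiabatic Dirac operator} $D_r=\dir_r+r\ell/2$; see [N2] and [BH] for Seifert manifolds. This dispenses with the adiabatic limit. The passage from $D_r$ to $\dir_r$ still takes the index theorem on a cylinder, a spectral flow and a transgression.

Our goal is a proof of $(*)$ in which nothing is deformed and no $4$-manifold appears. The two operators differ by a constant, and each is well suited to one half of the problem. The trace of an \emph{odd} function of $D_r$ is given by the Riemann--Roch theorem. The zeta function of $\dir_r$, which is the trace of an \emph{even} function, has residues given by the volume and the total scalar curvature. One application of Taylor's formula writes the eta function of $\dir_r$ in terms of exactly these two kinds of traces, and $(*)$ follows on setting $s=0$.

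The outside results we use are classical: the Riemann--Roch theorem on $\Sigma$, the formul\ae\ of Lichnerowicz and O'Neill, the first two terms of the heat expansion, and $\zeta(-1)=-1/12$. Even the regularity of the eta function at $s=0$ comes out of the argument. The proof applies to every metric on $\Sigma$, gives an explicit range of $r$ for $(*)$, and gives the integer correction outside that range.

Two ideas are borrowed. The cancellation of eigenvalues in \S2.2 is that of [N1, Appendix C], written in Fourier modes as in [AB] and [S1]. The use of heat coefficients to follow the eta invariant under a constant shift goes back to the variation formula of [APS], and the work closest to ours in this respect is that of Gornet and Richardson [GR]. They obtain a formula equivalent to our Proposition \ref{prop:shift} and apply it to Heisenberg manifolds, which correspond to genus one. They differentiate along the family $\dir+c$ and solve the heat transport equations for $(\dir+c)^2$. Our contribution is to replace that analysis by the identity (\ref{eq:taylor}), which calls only for the textbook expansion for $\dir^2$, and to deduce $(*)$ from it in every genus.

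The paper has two sections. The first recalls the definitions and proves the shift formula on an arbitrary spin $3$-manifold. The second describes the geometry of $N$, computes the eta function of $D_r$, and proves $(*)$ as Theorem \ref{th:main}. Its last part recovers the formul\ae\ of [N1] for operators coupled with line bundles. We do not revisit the applications to Seiberg--Witten theory in [N1, \S3].

\tableofcontents

\section{The eta invariant of a shifted Dirac operator}

\subsection{Definitions}

Let $M$ be a closed Riemannian spin $3$-manifold and let $\dir$ be its Dirac operator, possibly coupled with a unitary connection on a hermitian line bundle. Eigenvalues are always repeated according to multiplicity, and $\sign 0=0$. For $A=\dir$, or $A=\dir-a$ with $a\in\bR$, the \emph{eta function} is
\[
\eta_A(s)=\sum_{\mu\neq0}\sign(\mu)\,|\mu|^{-s},
\]
where $\mu$ runs over the eigenvalues of $A$. The value at $s=0$ of its meromorphic continuation is the \emph{eta invariant} $\eta(A)$, and the \emph{reduced eta invariant} is $\xi(A)=\frac12(\eta(A)+\dim\ker A)$. We also need the zeta function of $\dir$,
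\[
Z(s)=\sum_{\mu\neq0}|\mu|^{-s}.
\]

\begin{lemma}\label{lem:zeta}
The series $Z(s)$ converges for $\re s>3$ and extends meromorphically to $\re s>0$. It has at most simple poles at $s=3$ and $s=1$, and
\[
\Res_{s=3}Z=\frac{\vol(M)}{\pi^2},\qquad \Res_{s=1}Z=-\frac1{24\pi^2}\int_M\Scal .
\]
\end{lemma}

\begin{proof}
For a unitary connection $\nabla$ on a hermitian bundle over $M$ and a selfadjoint endomorphism $E$, the heat expansion [G, \S4.1] begins
\[
\Tr e^{-t(\nabla^*\nabla+E)}=(4\pi t)^{-3/2}\int_M\tr\Big(1+t\big(\tfrac16\Scal-E\big)\Big)+O(t^{1/2}),\qquad t\to0.
\]
By the Lichnerowicz formula [LM, \S II.8], $\dir^2$ has this form, with $E$ equal to $\frac14\Scal$ plus Clifford multiplication by the curvature of the line bundle. The latter is traceless and the spinors have rank two, so
\[
\Tr e^{-t\dir^2}=(4\pi t)^{-3/2}\Big(2\vol(M)-\frac t6\int_M\Scal\Big)+O(t^{1/2}).
\]
Insert this in $\Gamma(s/2)Z(s)=\int_0^\infty t^{s/2-1}(\Tr e^{-t\dir^2}-\dim\ker\dir)\,dt$. The integral over $[1,\infty)$ is entire. Over $(0,1]$, a term $\alpha t^{-p/2}$ contributes $2\alpha/(s-p)$, and the bounded remainder contributes a function holomorphic for $\re s>0$. Since $\Gamma(3/2)=\sqrt\pi/2$ and $\Gamma(1/2)=\sqrt\pi$, the residues are as stated.
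\end{proof}

In particular, the eta functions above converge absolutely for $\re s>3$.

\subsection{The shift formula}

Fix $a\in\bR$ and put $D=\dir-a$. To each eigenvalue $\mu$ of $\dir$ corresponds the eigenvalue $\nu=\mu-a$ of $D$. If $f$ is smooth between $\nu$ and $\mu$, Taylor's formula at $\mu$ gives
\begin{align*}
f(\nu)&=f(\mu)-af'(\mu)+\tfrac{a^2}2f''(\mu)-\tfrac{a^3}6f'''(\mu)+R_1,\\
f''(\nu)&=f''(\mu)-af'''(\mu)+R_2,
\end{align*}
with $|R_1|\le\frac{a^4}{24}\max|f''''|$ and $|R_2|\le\frac{a^2}2\max|f''''|$, the maxima being taken between $\nu$ and $\mu$. Eliminating $f''(\mu)$, we get
\begin{equation}\label{eq:taylor}
f(\mu)=f(\nu)-\frac{a^2}2f''(\nu)+af'(\mu)-\frac{a^3}3f'''(\mu)+R,\qquad |R|\le a^4\max|f''''|.
\end{equation}
When $f$ is odd, the right-hand side evaluates only odd functions at $\nu$ and only even functions at $\mu$.

\begin{proposition}\label{prop:shift}
Suppose that $\eta_D(s)$ extends meromorphically to $\re s>-1$, is regular at $s=0$, and has at most a simple pole at $s=2$, with residue $\rho$. Then $\eta_\dir(s)$ extends meromorphically to $\re s>-1$, is regular at $s=0$, and
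\[
\eta(\dir)=\eta(D)-\frac{a^2\rho}2+\frac a{24\pi^2}\int_M\Scal+\frac{2a^3}{3\pi^2}\vol(M)+J,
\]
where $J=\sum_\nu\big(\sign(\nu+a)-\sign\nu\big)$ is a finite sum over the eigenvalues of $D$.
\end{proposition}

\begin{proof}
Take $f(x)=\sign(x)|x|^{-s}$, so that for $x\neq0$
\[
f'=-s|x|^{-s-1},\quad f''=s(s+1)\sign(x)|x|^{-s-2},\quad f'''=-s(s+1)(s+2)|x|^{-s-3}.
\]
Assign the value $0$ to $f,f',f'',f'''$ at $x=0$. For \emph{every} eigenvalue $\mu$, define $R=R_\mu(s)$ by the equality in (\ref{eq:taylor}). It is an entire function of $s$, and $R_\mu(0)=\sign\mu-\sign\nu$.

All but finitely many eigenvalues satisfy $|\mu|>2|a|$. For these, the interval between $\nu$ and $\mu$ lies in $|\mu|/2\le|x|\le3|\mu|/2$, and the estimate in (\ref{eq:taylor}) gives $|R_\mu(s)|\le C|\mu|^{-\re s-4}$, with $C$ uniform for $s$ in compact sets. By Lemma \ref{lem:zeta}, the sum $H(s)=\sum_\mu R_\mu(s)$ is therefore holomorphic for $\re s>-1$, and $H(0)=J$.

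Summing (\ref{eq:taylor}) over $\mu$ yields, for $\re s>3$,
\begin{align*}
\eta_\dir(s)={}&\eta_D(s)-\frac{a^2}2\,s(s+1)\,\eta_D(s+2)\\
&-a\,s\,Z(s+1)+\frac{a^3}3\,s(s+1)(s+2)\,Z(s+3)+H(s).
\end{align*}
Each term on the right is meromorphic for $\re s>-1$ and regular at $s=0$. The value of the right-hand side there is
\[
\eta(D)-\frac{a^2\rho}2-a\Res_{s=1}Z+\frac{2a^3}3\Res_{s=3}Z+J,
\]
and Lemma \ref{lem:zeta} supplies the two residues.
\end{proof}

\section{Eta invariants on circle bundles}

\subsection{The geometric setting}

We use the normalizations of [N1]. Let $\Sigma$ be a closed connected oriented surface with a metric $g_\Sigma$ of area $\pi$, area form $dv$ and Gauss curvature $\kappa$. We do not assume that $\kappa$ is constant. Let $p:N\to\Sigma$ be a principal circle bundle of degree $\ell\neq0$, let $V$ be the generator of the action, of period $2\pi$, and let $\ii\vfi$ be a connection form with
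\[
\vfi(V)=1,\qquad d\vfi=-2\ell\,p^*dv.
\]
For $r>0$ we give $N$ the metric $r^2\vfi\otimes\vfi+p^*g_\Sigma$ and the orientation $\vfi\wedge p^*dv$. Put $\lambda=-r\ell$.

Let $e_0=V/r$, and let $e_1,e_2$ be the horizontal lifts of a local oriented orthonormal frame on $\Sigma$. Then $e_0$ commutes with $e_1$ and $e_2$, and the vertical part of $[e_1,e_2]$ is $2\ell V=-2\lambda e_0$. The fibers are geodesics. By O'Neill's formul\ae\ [Be, Ch.~9], the horizontal plane has sectional curvature $\kappa-3\lambda^2$ and the planes containing $e_0$ have sectional curvature $\lambda^2$. Thus $\Scal=2\kappa-2\lambda^2$, and Gauss--Bonnet gives
\begin{equation}\label{eq:geom}
\vol(N)=2\pi^2r,\qquad \int_N\Scal=4\pi^2r\,(2\chi-\ell^2r^2).
\end{equation}

Fix a spin structure on $\Sigma$, that is, a holomorphic square root $K^{1/2}$ of the canonical bundle. Its spinor bundle is $\bS_\Sigma=K^{1/2}\oplus K^{-1/2}$. Write $c_j$ for Clifford multiplication by $e_j$, so that $c_j^2=-1$. The grading $\ve=\ii c_1c_2$ equals $\pm1$ on $K^{\pm1/2}$. The pulled back spin structure on $N$ has spinor bundle $\bS=p^*\bS_\Sigma$, with
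\[
c_0=c_1c_2=-\ii\ve,\qquad c_0c_1c_2=-1.
\]

There are two natural metric connections on $TN=\bR e_0\oplus p^*T\Sigma$. One is the Levi-Civita connection $\nabla$. The other, $\nabla^\infty$, is the sum of the trivial connection and the pullback of the Levi-Civita connection of $\Sigma$; it lifts to the pulled back connection on $\bS$. They define the \emph{spin Dirac operator} and the \emph{adiabatic Dirac operator},
\[
\dir_r=\sum_{j=0}^2c_j\nabla_{e_j},\qquad D_r=\sum_{j=0}^2c_j\nabla^\infty_{e_j}.
\]

To compare them, put $S=\nabla-\nabla^\infty$. By Koszul's formula, the only nonzero components $\langle S_{e_i}e_j,e_k\rangle$ with $j<k$ are
\[
\langle S_{e_0}e_1,e_2\rangle=\lambda,\qquad\langle S_{e_1}e_0,e_2\rangle=\lambda,\qquad\langle S_{e_2}e_0,e_1\rangle=-\lambda.
\]
The endomorphism $S_X$ acts on spinors by $\frac12\sum_{j<k}\langle S_Xe_j,e_k\rangle c_jc_k$. Hence
\begin{equation}\label{eq:diff}
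\dir_r-D_r=\frac\lambda2\,(c_0c_1c_2+c_1c_0c_2-c_2c_0c_1)=\frac\lambda2=-\frac{r\ell}2 .
\end{equation}

Finally, we state the Riemann--Roch theorem in the form we need. A hermitian line bundle $E\to\Sigma$ with a unitary connection is holomorphic, and we set $h_{1/2}(E)=\dim H^0(K^{1/2}\otimes E)$. For trivial $E$ we write $h_{1/2}$. The Dirac operator $T_E=\sqrt2(\bar\partial+\bar\partial^*)$ on $\bS_\Sigma\otimes E$ anticommutes with $\ve$. By Serre duality and Riemann--Roch,
\begin{equation}\label{eq:rr}
\dim\ker T_E=h_{1/2}(E)+h_{1/2}(E^*),\qquad \tr\big(\ve|_{\ker T_E}\big)=\deg E.
\end{equation}

\subsection{The eta invariant of the adiabatic Dirac operator}

Expand the sections of $\bS$ in Fourier series along the fibers. For $n\in\bZ$, the functions on $N$ with $Vu=\ii nu$ are the sections of a line bundle $E_n\to\Sigma$, and horizontal differentiation is a unitary connection on $E_n$. The vertical part $2\ell V$ of $[e_1,e_2]$ acts on such functions by $2\ii n\ell$. So the curvature of $E_n$ is $2\ii n\ell\,dv$, and
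\[
\deg E_n=\frac{\ii}{2\pi}\int_\Sigma2\ii n\ell\,dv=-n\ell.
\]
The $n$-th Fourier mode of $L^2(\bS)$ is $L^2(\bS_\Sigma\otimes E_n)$. Writing $T_n=T_{E_n}$, we have on this mode
\begin{equation}\label{eq:mode}
D_r=\frac nr\,\ve+T_n,\qquad D_r^2=\frac{n^2}{r^2}+T_n^2 .
\end{equation}

Split the mode into the finite dimensional eigenspaces of $T_n^2$. Each is invariant under $\ve$ and $T_n$. On an eigenspace with positive eigenvalue, $\ve$ and $T_n$ are invertible and anticommute, so both are traceless. There $D_r$ is traceless and has scalar square, so its eigenvalues cancel in pairs in the eta function. On $\ker T_n$ we have $D_r=(n/r)\ve$, and $\ve$ has trace $-n\ell$ by (\ref{eq:rr}). Therefore, for $\re s>3$,
\begin{equation}\label{eq:etaD}
\eta_{D_r}(s)=\sum_{n\neq0}(-n\ell)\,\sign(n)\Big|\frac nr\Big|^{-s}=-2\ell\,r^s\,\zeta(s-1),
\end{equation}
where $\zeta$ is the Riemann zeta function.

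Let $m$ be the least positive eigenvalue of the Dirac operator $T_0$ of $\Sigma$. Recall that $\zeta(-1)=-1/12$ and that $\zeta$ has a simple pole of residue $1$ at $1$. From (\ref{eq:rr}), (\ref{eq:mode}) and (\ref{eq:etaD}) we read off the following.

\begin{proposition}\label{prop:adiabatic}
For every $r>0$, the function $\eta_{D_r}(s)$ is meromorphic on $\mathbb{C}$. Its only pole is simple and lies at $s=2$, and
\[
\eta(D_r)=\frac\ell6,\qquad \Res_{s=2}\eta_{D_r}=-2\ell r^2.
\]
The kernel of $D_r$ is $\ker T_0$, of dimension $2h_{1/2}$, so $\xi(D_r)=\ell/12+h_{1/2}$. Every nonzero eigenvalue $\nu$ of $D_r$ satisfies $|\nu|\ge\min(1/r,m)$.
\end{proposition}

\subsection{The eta invariant of the spin Dirac operator}

By (\ref{eq:diff}) and Proposition \ref{prop:adiabatic}, Proposition \ref{prop:shift} applies with $a=-r\ell/2$ and $\rho=-2\ell r^2$. With the values (\ref{eq:geom}) it reads
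\[
\eta(\dir_r)=\frac\ell6+\frac{\ell^3r^4}4-\frac{\ell r^2}{12}(2\chi-\ell^2r^2)-\frac{\ell^3r^4}6+J.
\]
Now let
\[
r_*=\min\Big\{\sqrt{2/|\ell|},\ 2m/|\ell|\Big\}.
\]
If $r<r_*$, then $0<|a|<\min(1/r,m)$. Adding $a$ therefore preserves the sign of every nonzero eigenvalue of $D_r$, and moves the $2h_{1/2}$ zero eigenvalues to $a$. So $\dir_r$ is invertible and $J=-2\sign(\ell)h_{1/2}$. We have proved the main result.

\begin{theorem}\label{th:main}
For every $r>0$,
\[
\eta(\dir_r)=\frac\ell6\big(1-\chi r^2+\ell^2r^4\big)+\sum_\nu\Big(\sign\big(\nu-\tfrac{r\ell}2\big)-\sign\nu\Big),
\]
where $\nu$ runs over the eigenvalues of $D_r$. For $0<r<r_*$ the operator $\dir_r$ is invertible and
\[
\xi(\dir_r)=\frac12\eta(\dir_r)=\frac\ell{12}-\sign(\ell)\,h_{1/2}+\frac\ell{12}\big(\ell^2r^4-\chi r^2\big).
\]
\end{theorem}

\begin{remark}
For the round $2$-sphere and $\ell=\pm1$, the manifold $N$ is a Berger sphere, $h_{1/2}=0$ and $\chi=2$. The second formula becomes $\eta(\dir_r)=\pm(1-r^2)^2/6$, in agreement with [H].
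\end{remark}

\subsection{The eta invariants of the coupled operators}

Let $L\to\Sigma$ be a hermitian line bundle of degree $k$ with a unitary connection $B$. For $\theta\in\bR$, consider the connection $A=p^*B-\ii\theta\vfi$ on $p^*L$. Coupling with $A$ gives operators $\dir_{A,r}$ and $D_{A,r}$, which still differ by $-r\ell/2$. On the $n$-th Fourier mode,
\[
D_{A,r}=\frac{n-\theta}r\,\ve+T_{L\otimes E_n},\qquad\deg(L\otimes E_n)=k-n\ell.
\]
The cancellation of \S2.2 gives
\begin{equation}\label{eq:coupled}
\eta_{D_{A,r}}(s)=r^s\sum_{n\neq\theta}(k-n\ell)\,\sign(n-\theta)\,|n-\theta|^{-s}.
\end{equation}
Two values of $\theta$ occur in [N1].

\medskip

\noindent{\bf Pulled back connections.} Let $\theta=0$. The terms of (\ref{eq:coupled}) containing $k$ cancel between $n$ and $-n$, so the eta function is again (\ref{eq:etaD}). The kernel of $D_{A,r}$ is $\ker T_L$, of dimension $h=h_{1/2}(L)+h_{1/2}(L^*)$. Proposition \ref{prop:shift} allows a coupling, so \S2.3 applies with $T_L$ in place of $T_0$. We obtain
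\[
\xi(D_{A,r})=\frac\ell{12}+\frac h2,\qquad
\xi(\dir_{A,r})=\frac\ell{12}-\sign(\ell)\,\frac h2+\frac\ell{12}\big(\ell^2r^4-\chi r^2\big).
\]
The first formula holds for all $r>0$. The second holds for $r<r_*$, where $m$ is now the least positive eigenvalue of $T_L$.

\medskip

\noindent{\bf Flat connections.} Let $0<k<|\ell|$ and $\theta=k/\ell$. This is the value for which $A$ is flat when $B$ has constant curvature. Since $\theta\notin\bZ$, the operator $D_{A,r}$ is invertible. Put $q=k/|\ell|$. As $k-n\ell=-\ell(n-\theta)$, formula (\ref{eq:coupled}) becomes
\[
\eta_{D_{A,r}}(s)=-\ell\,r^s\big(\zeta(s-1,q)+\zeta(s-1,1-q)\big),
\]
where $\zeta(s,q)=\sum_{j\ge0}(j+q)^{-s}$ is the Hurwitz zeta function. From $\zeta(-1,q)=-\frac12(q^2-q+\frac16)$ [WW, Ch.~XIII] we conclude that, for all $r>0$,
\[
\xi(D_{A,r})=\frac\ell{12}+\frac{k^2}{2\ell}-\sign(\ell)\,\frac k2 .
\]

\end{document}
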